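\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}[1]{\|#1\|_{DG}}

\begin{document}
\title{A uniform preconditioner of almost linear cost for $hp$-Discontinuous Galerkin methods on simplicial meshes with arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an additive preconditioner for symmetric $hp$-Discontinuous Galerkin discretizations of the Poisson problem on conforming simplicial meshes in any dimension. The condition number is bounded in terms of the dimension and the shape regularity alone. The polynomial degrees may be assigned to the elements arbitrarily, and each face may have its own, arbitrarily large, penalization coefficient. After a local set-up stage, an application of the preconditioner costs one piecewise linear solve and $O(N\log(1+p))$ arithmetic operations, where $N$ is the number of unknowns and $p$ the largest degree. The main tools are a partition of unity that preserves every polynomial degree and commutes with traces, and a multilevel decomposition of the polynomials on a simplex built from resolvents of first order operators.
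\end{abstract}

\noindent\textbf{Key words.} discontinuous Galerkin method, variable polynomial degree, simplicial meshes, uniform preconditioning, fast solvers.

\section{Introduction}
Discontinuous Galerkin (DG) methods let each element carry its own polynomial degree, which makes them natural for $hp$-adaptivity. The price is a badly conditioned linear system. For an elliptic problem with mesh size $h$, degree $p$ and penalization coefficient $\alpha$, the condition number is of order $\alpha p^4h^{-2}$ \cite{AH}. As in \cite{BCCD}, one asks two things of a preconditioner: a condition number independent of all the discretization parameters, and a cost per application proportional to the number of unknowns.

Much is known for tensor-product elements. Antonietti, Sarti, Verani and Zikatanov \cite{ASVZ} combined a pointwise Jacobi method on the element boundaries with Pavarino's overlapping Schwarz method \cite{Pav} for the conforming subspace. They proved a bound uniform in $h$, $p$ and $\alpha$ for quasi-uniform meshes and a single degree. Brix, Campos Pinto, Canuto and Dahmen \cite{BCCD} met both requirements on rectangular meshes with a bounded ratio of neighboring degrees. With such a bound on the ratio, Pazner and Kolev \cite{PK} treated hanging nodes in two dimensions. Li and Zheng \cite{LZbox} recently allowed arbitrary degrees on cuboidal meshes, using exact solves on vertex patches.

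Less is known for simplices. For conforming elements, the decomposition into vertex patches is uniform in $p$ by the work of Sch\"oberl, Melenk, Pechstein and Zaglmayr \cite{SMPZ} and of Falk and Winther \cite{FW}, and Li and Zheng \cite{LZbub} extended this to arbitrary degrees. For DG methods, the strongest result we know is the vertex patch preconditioner of \cite{LZtet} for tetrahedra, whose constant depends on a bound for the \emph{differences} of neighboring degrees. All these methods solve patch problems with $O(p^d)$ unknowns, at a cost of $O(p^{2d})$ per application with dense factors. Brubeck, Farrell, Kirby and Parker \cite{BFKP} reduce the total cost in three dimensions to $O(p^6)$. Pazner \cite{Paz} obtains uniform low-order preconditioners on triangles by replacing $\PP_p$ with a different, Duffy-transformed space. We know of no uniform preconditioner of almost linear cost for $\PP_p$ on tetrahedra, even for a conforming method with a single degree.

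In this paper we remove the restrictions on the degrees and on the dimension, and we dispense with the patch solves. We first show that the vertex patch decomposition of the DG space is stable on every conforming shape-regular simplicial mesh, for all degrees $p_K\ge1$ and all admissible penalties (Theorem~\ref{thm:patch}). In the same generality, we then construct a preconditioner $T_{DG}=T_B+T_C$ with uniformly bounded condition number (Theorem~\ref{thm:main}). Apart from a piecewise linear coarse solve, it is applied in
\[
O\Big(\sum_K p_K^d\log(1+p_K)\Big)
\]
operations (Theorem~\ref{thm:cost}). As in \cite{ASVZ}, $T_C$ acts on the conforming subspace and $T_B$ is a Jacobi method for unknowns on the element boundaries. Here, however, $T_B$ has blocks of bounded size that couple neighboring elements. Remark~\ref{rem:counter} shows that some coupling is necessary.

Several ingredients come from earlier work. Degree-preserving averages underlie the polynomial liftings of \cite{MS,BDM} and the bubble transform \cite{FW}; a trace-compatible version for boxes is in \cite{LZbox}. Our conforming local spaces are those of \cite{FW,HW}, and we extend from an element of least degree as in \cite{LZbub}. The multilevel sum has the form introduced in \cite{BPX}. Extensions of least $L^2$ norm were used for mass matrices in \cite{AJ}, and sparse operators in Jacobi bases in \cite{BS,OTV}.

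The result falls short of strictly linear complexity in two respects. There is a factor $\log p$ in the cost. Also, where the degrees or penalties vary, the set-up requires solving local linear systems, and its cost is polynomial in the local degrees but not almost linear. For a single degree and a single penalization coefficient no such systems are needed (Proposition~\ref{prop:explicit}). Operations are counted in exact arithmetic, and we report no numerical tests. Hanging nodes and large coefficient jumps are not treated.

Section~\ref{sec:model} describes the discretization and Section~\ref{sec:jacobi} collects tools for polynomials on a simplex. The space decomposition is developed in Section~\ref{sec:decomp}. The preconditioner is defined and analyzed in Section~\ref{sec:prec}, and its cost is estimated in Section~\ref{sec:cost}.

\section{Model problem and $hp$-DG discretization}\label{sec:model}
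We write $x\lesssim y$ if $x\le Cy$ with $C$ depending only on the dimension and the shape regularity, and $x\approx y$ if $x\lesssim y\lesssim x$. The norm of $L^2(D)$ is $\|\cdot\|_D$, and $\PP_n$ denotes the polynomials of total degree at most $n$, with $\PP_n=\{0\}$ for $n<0$.

Consider the Poisson problem with homogeneous Dirichlet conditions on a bounded Lipschitz polytope $\Omega\subset\mathbb R^d$, $d\ge2$. Let $\TT$ be a conforming shape-regular simplicial mesh, not necessarily quasi-uniform, and let $\FF$ be its set of $(d-1)$-dimensional faces. Diameters are denoted by $h_K$ and $h_F$. Given arbitrary integers $p_K\ge1$, set
\[
V_{hp}:=\{v\in L^2(\Omega): v|_K\in\PP_{p_K}\ \text{ for all }K\in\TT\}.
\]
On an interior face with normal $n$ pointing from $K^+$ to $K^-$, put $[v]:=v^+-v^-$ and $\{v\}:=(v^++v^-)/2$. On a boundary face, $n$ points outward and $[v]=\{v\}=v$. The symmetric interior penalty form is
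\[
\cA(u,v):=\sum_{K\in\TT}\int_K\nabla u\cdot\nabla v
+\sum_{F\in\FF}\int_F\big(\sigma_F[u][v]-\{\partial_nu\}[v]-\{\partial_nv\}[u]\big),
\]
where
\begin{equation}\label{penalty}
\sigma_F:=\alpha_F\,\frac{p_F^2}{h_F},\qquad p_F:=\max_{K\supset F}p_K,\qquad \alpha_F\ge\alpha_0\ge1 .
\end{equation}
No upper bound on the $\alpha_F$, and no relation between them, is assumed. Define
\[
\dg{v}^2:=\sum_{K\in\TT}\|\nabla v\|_K^2+\sum_{F\in\FF}\sigma_F\|[v]\|_F^2 .
\]
The following is the standard consequence of the polynomial trace inequality \cite{ABCM,WH}.

\begin{lemma}\label{lem:coerc}
If $\alpha_0$ is large enough, depending on $d$ and the shape regularity, then $\cA(v,v)\approx\dg{v}^2$ for all $v\in V_{hp}$.
\end{lemma}

We assume this equivalence and use nothing else about $\cA$. The results therefore hold for any symmetric form that satisfies it, such as the LDG form considered in \cite{ASVZ}.

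Let $\Delta$ be the set of subsimplices of the mesh, of dimensions $0,\dots,d$. We identify $f\in\Delta$ with its set of vertices, so that $|f|=\dim f+1$. Let $\TT_f$ and $\FF_f$ be the sets of elements and faces containing $f$. They have bounded cardinality, and the elements of $\TT_f$ have comparable diameters. A \emph{chain} is a sequence of distinct elements of $\TT_f$ in which consecutive elements share a face of $\FF_f$. If $f\not\subset\partial\Omega$, any two elements of $\TT_f$ are joined by a chain. If $f\subset\partial\Omega$, every element of $\TT_f$ is joined by a chain to one having a boundary face in $\FF_f$.

We fix an ordering of the mesh vertices, write $\lambda_z$ for the hat function of the vertex $z$, and let $V_0:=\operatorname{span}\{\lambda_z:z\notin\partial\Omega\}$.

\begin{lemma}\label{lem:coarse}
For $v\in V_{hp}$ there is $v_0\in V_0$ with
$\sum_K\big(\|\nabla v_0\|_K^2+h_K^{-2}\|v-v_0\|_K^2\big)\lesssim\dg{v}^2$.
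\end{lemma}
\begin{proof}
At an interior vertex, let $v_0$ be the mean of $v$ over one element containing that vertex. By the trace and Poincar\'e inequalities, the means over elements $K,K'$ sharing a face $F$ differ by at most
\[
Ch_F^{1-d/2}\big(\|\nabla v\|_K+\|\nabla v\|_{K'}+h_F^{-1/2}\|[v]\|_F\big).
\]
The same bound holds for the mean itself next to a boundary face. Summing along chains bounds the difference between the mean over $K$ and the nodal values of $v_0$ on $K$. The claim follows from Poincar\'e's inequality and $\sigma_F\ge h_F^{-1}$.
\end{proof}

\section{Jacobi weights and polynomial smoothers}\label{sec:jacobi}
Let $S$ be a shape-regular simplex of diameter $\approx1$, and split its vertices into two nonempty sets $f$ and $g$. Write $\lambda_f=(\lambda_z)_{z\in f}$ for the barycentric coordinates belonging to $f$, and similarly $\lambda_g$. We use the coordinates
\[
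x=(1-\rho)y+\rho\eta,\qquad y\in f,\quad \eta\in g,\quad \rho=\sum_{z\in g}\lambda_z .
\]
Let $\nabla_f=(1-\rho)^{-1}\nabla_y$ and $\nabla_g=\rho^{-1}\nabla_\eta$ be the gradients parallel to $f$ and $g$. Then
\begin{equation}\label{coords}
dx=c\,(1-\rho)^{|f|-1}\rho^{|g|-1}\,d\rho\,dy\,d\eta,\qquad
|\nabla v|\approx|\partial_\rho v|+|\nabla_fv|+|\nabla_gv|,
\end{equation}
with a constant $c\approx1$. Integration over a vertex means evaluation.

A \emph{Jacobi weight} is a product of powers of the barycentric coordinates, with nonnegative integer exponents bounded in terms of $d$. Let $\{Y_\nu\}$ be an orthonormal polynomial basis for a Jacobi weight on $f$, graded by the degree $|\nu|$. Expanding monomials shows that each $v\in\PP_n(S)$ is uniquely a sum of \emph{modes},
\begin{equation}\label{modes}
v=\sum_{|\nu|\le n}v^\nu,\qquad v^\nu=Y_\nu(y)(1-\rho)^{|\nu|}\phi_\nu(\lambda_g),\qquad\phi_\nu\in\PP_{n-|\nu|},
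\end{equation}
and that every such sum lies in $\PP_n(S)$. Taking for $g$ the last vertex and for $\phi_\nu$ univariate Jacobi polynomials produces, recursively, the orthonormal \emph{Jacobi basis} of a simplex \cite{DX}. We always take $\{Y_\nu\}$ to be this basis.

For a Jacobi weight $\omega$ on $(0,1)$ and $\phi\in\PP_n$, $n\ge1$, we recall the Markov, Bernstein and Remez inequalities \cite[Chapter~8]{DT}:
\begin{gather}
\int_0^1(\phi')^2\omega\lesssim n^4\int_0^1\phi^2\omega,\qquad
\int_0^1t(1-t)(\phi')^2\omega\lesssim n^2\int_0^1\phi^2\omega,\label{MB}\\
\int_0^1\phi^2\omega\lesssim\int_{1/(2n^2)}^1\phi^2\omega.\label{remez}
\end{gather}

For the rest of this section, $\Sigma$ is a reference simplex with vertices $z_0,\dots,z_m$, $1\le m\le d$, and $\omega=\prod_j\lambda_j^{a_j}$ is a Jacobi weight on it. Let $\|\cdot\|_s$ be the norm of $H^s(\Sigma)$ with weight $\omega$. On $\PP_n(\Sigma)$ define
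\[
N_j:=(x-z_j)\cdot\nabla+\gamma,\qquad \gamma:=\tfrac12\Big(m+\sum_ia_i\Big).
\]
The differences $N_j-N_{j+1}$ are derivatives along edges, so $\|q\|_1\approx\|q\|_0+\sum_j\|N_jq\|_0$. Applying \eqref{MB} on the segments issuing from each vertex therefore gives
\begin{equation}\label{markov}
\|q\|_1\lesssim(n+1)^2\|q\|_0\qquad\forall q\in\PP_n(\Sigma).
\end{equation}
The field $x-z_j$ has nonnegative outward flux, and $\operatorname{div}(\omega(x-z_j))=(2\gamma-a_j/\lambda_j)\omega$. Integration by parts shows that $N_j$ is \emph{accretive}, i.e., $(N_jq,q)_0\ge0$. Hence, for $\mu=2^k$, $k\ge0$, the resolvent
\[
R_j:=\mu(\mu+N_j)^{-1}
\]
is a contraction of $\PP_n(\Sigma)$ in the norm $\|\cdot\|_0$, and $I-R_j=\mu^{-1}R_jN_j$. With $\pi(t):=1-(1-t)^3$, we define the smoother of level $k$ by
\begin{equation}\label{defG}
G_k:=\big(\pi(R_0)\pi(R_1)\cdots\pi(R_m)\big)^3 .
\end{equation}

\begin{lemma}\label{lem:JB}
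For $q\in\PP_n(\Sigma)$ and $0\le s\le3$,
\[
\|G_kq\|_s\lesssim\mu^s\|q\|_0,\qquad
\|q-G_kq\|_0\lesssim\sum_j\|(I-R_j)^3q\|_0\lesssim\mu^{-3}\|q\|_3 .
\]
\end{lemma}
\begin{proof}
For a first order derivative $D$ with constant coefficients, $DN_j=(N_j+1)D$. Thus $DR_j=R_j'D$, where $R_j'$ is the resolvent with $\gamma+1$ in place of $\gamma$. Let $\Pi:=\pi(R_0)\cdots\pi(R_m)$ and take $D=N_j-N_{j+1}$. Then
\[
D\Pi=\pi(R_0')\cdots\pi(R_j')\,(N_j-N_{j+1})\,\pi(R_{j+1})\cdots\pi(R_m).
\]
Since $\pi(0)=0$, both $\pi(R_j')N_j$ and $N_{j+1}\pi(R_{j+1})$ have norm $\lesssim\mu$. This gives $\|\Pi q\|_1\lesssim\mu\|q\|_0$. The argument is unchanged if $\gamma$ is increased by one or two, so applying it to the derivatives of $q$ yields $\|\Pi q\|_{s+1}\lesssim\mu\|q\|_s$ for $s\le2$. The first claim follows. For the second, telescope $I-G_k$ into a sum of bounded operators times $I-\pi(R_j)=(I-R_j)^3=\mu^{-3}R_j^3N_j^3$.
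\end{proof}

We also need a discrete form of the classical square function estimate for accretive operators.

\begin{lemma}\label{lem:square}
Let $N$ be accretive on a finite dimensional Hilbert space, $R^{(k)}:=2^k(2^k+N)^{-1}$ and $\Psi_k:=R^{(k)}(I-R^{(k)})$. Then
\[
\sum_{k\ge0}\|\Psi_kq\|^2\le4\|q\|^2,\qquad \Big\|\sum_{k\ge0}\Psi_kq_k\Big\|^2\le4\sum_{k\ge0}\|q_k\|^2 .
\]
\end{lemma}
\begin{proof}
Put $R:=R^{(k)}$ and $w:=R^{(k+1)}q$. The resolvent identity gives $Rq=\frac12(w+Rw)$, and so $\Psi_kq=\frac12(I+R)(w-Rw)$. By the parallelogram law and $\|R\|\le1$,
\[
\|\Psi_kq\|^2\le\|w-Rw\|^2\le4\|w\|^2-\|w+Rw\|^2=4\|R^{(k+1)}q\|^2-4\|R^{(k)}q\|^2 .
\]
The sum over $k$ telescopes. The second estimate is the dual of the first one for $N^*$.
\end{proof}

\section{Space decomposition for $hp$-DG methods}\label{sec:decomp}
The splitting of \cite{ASVZ} consists of the conforming subspace and functions supported in single elements. We first observe that no splitting of this kind can be uniform for arbitrary degrees.

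\begin{remark}\label{rem:counter}
Let $\TT$ consist of four triangles $K_1,\dots,K_4$ around an interior vertex $z$, with degrees $1,p,1,p$, and let $\alpha_F=\alpha$. Let $\phi\in\PP_p(0,1)$ be the Gauss--Lobatto Lagrange polynomial of the node $0$, so that $\|\phi\|_{(0,1)}\lesssim p^{-1}$. Put $v=\lambda_z$ on $K_1$ and $v=0$ on $K_3$. On $K_2$ and $K_4$ take a polynomial with trace $\lambda_z$ on the edge shared with $K_1$, trace $\phi$ (equal to $1$ at $z$) on the edge shared with $K_3$, and trace zero on $\partial\Omega$. Then $\dg{v}^2\le C(p)+C\alpha$. Suppose that $v=v^C+\sum_Kv_K$ with $v^C$ continuous and $v_K$ supported in $K$. Then $v_{K_1}(z)-v_{K_3}(z)=1$, so one of these two affine functions has $\dg{v_K}^2\gtrsim\alpha p^2$. For large $\alpha$, the stability constant is thus at least of order $p^2$.
\end{remark}

We use instead the spaces attached to the subsimplices $f\in\Delta$,
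\[
W_f:=b_fU_f\subset V_{hp},\qquad b_f:=\prod_{z\in f}\lambda_z,\qquad U_f:=\prod_{K\in\TT_f}\PP_{p_K-|f|}(K).
\]
We first split $V_{hp}$ into $V_0$ and the vertex spaces $W_z$. We then split each $W_f$ into two simple parts and the spaces attached to the subsimplices of the next dimension.

\subsection{A partition of unity that preserves every degree}
We begin by extending operators from a subsimplex, in the notation of \eqref{coords}.

\begin{lemma}\label{lem:slice}
Let $\Theta$ be a linear operator on the polynomials on $g$ that is bounded in $L^2(g)$ and $H^1(g)$ and maps $\PP_l(g)$ into itself for every $l\ge1$. Let $\widetilde\Theta$ denote its action in the variable $\eta$, with $\rho$ and $y$ fixed. If $v\in\PP_n(S)$ vanishes on $f$, then $\widetilde\Theta v$ belongs to $\PP_n(S)$ and vanishes on $f$. Moreover, for any weight $b$ independent of $\eta$,
\[
\|b\,\widetilde\Theta v\|_S\lesssim\|bv\|_S,\qquad
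\|b\nabla\widetilde\Theta v\|_S\lesssim\|b\nabla v\|_S+\|bv/\rho\|_S .
\]
\end{lemma}
\begin{proof}
The polynomial $v$ is a sum of terms $\lambda_f^\beta\rho^l\phi(\eta)$ with $\phi\in\PP_l(g)$, $l\ge1$ and $|\beta|+l=n$. Since $\Theta\phi\in\PP_l(g)$, the function $\rho^l(\Theta\phi)(\eta)$ is a homogeneous polynomial of degree $l$ in $\lambda_g$. This proves the first claim. The estimates follow from \eqref{coords}, because $\widetilde\Theta$ commutes with $\partial_\rho$ and $\nabla_f$, and $\|\nabla_g\widetilde\Theta v\|_g\lesssim\|\nabla_gv\|_g+\rho^{-1}\|v\|_g$ for fixed $\rho$ and $y$.
\end{proof}

\begin{lemma}\label{lem:pu}
For each $S\in\Delta$ and each mesh vertex $z$ there is a linear operator $\Theta_z^S$ on the polynomials on $S$, equal to zero if $z\notin S$, such that:
\begin{enumerate}
\item[(i)] $\sum_z\Theta_z^S=I$, and $\Theta_z^S\PP_n\subset\PP_n$ for every $n\ge1$;
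\item[(ii)] $(\Theta_z^Sv)|_{S'}=\Theta_z^{S'}(v|_{S'})$ for every subsimplex $S'$ of $S$;
\item[(iii)] after scaling $S$ to unit size, $\Theta_z^S$ has norm $\lesssim1$ in $L^2(S)$ and in $H^1(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a:=1/d$. For a polynomial $u$ in one variable define
\[
Hu(x):=\int_0^1u(atx/2)\,dt,\qquad Qu(x):=\frac{2Hu(x)-x\,Hu(2)}{2-x}.
\]
The numerator vanishes at $x=2$, so $Qu$ is a polynomial, and
\begin{equation}\label{propQ}
Q1=1,\qquad Qu(0)=u(0),\qquad Q\PP_n\subset\PP_{n-1}\quad(n\ge1).
\end{equation}
Minkowski's inequality and $|Hu(2)|\lesssim\|u\|_{(0,a)}$ give $\|Qu\|_{H^s(0,1)}\lesssim\|u\|_{H^s(0,a)}$ for $s=0,1$.

We argue by induction on $m=\dim S$, starting from the identity operator for $m=0$. Let $z_0$ be the first vertex of $S$, let $f=\{z_0\}$, and let $g$ be the opposite face. Use $\lambda_g=(x_1,\dots,x_m)$ as coordinates, so that $\rho=\sum_jx_j$ and $[0,a]^m\subset S\subset[0,1]^m$. With $Q_j$ denoting the action of $Q$ in $x_j$, set
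\[
\Theta_{z_0}^Sv:=(1-\rho)\,Q_1\cdots Q_mv,\qquad w:=v-\Theta_{z_0}^Sv,\qquad
\Theta_z^Sv:=\widetilde\Theta_z^{\,g}w\quad(z\in g).
\]
By \eqref{propQ}, $Q_1\cdots Q_m$ lowers the degree of every nonconstant monomial, fixes the constants, and preserves the value at $z_0$. Hence $\Theta_{z_0}^S$ preserves $\PP_n$ for $n\ge1$, and $w(z_0)=0$. Lemma~\ref{lem:slice} now gives (i).

For (ii), suppose first that $z_0\notin S'$. Then $\rho=1$ and $w=v$ on $S'$, and the induction hypothesis applies. If $S'=\{z_0\}$ the claim is immediate. Otherwise $z_0$ is also the first vertex of $S'$, with opposite face $g\cap S'$. Setting $x_j=0$ removes the factor $Q_j$, which proves (ii) for $z=z_0$. For the other vertices it follows from the induction hypothesis on $g$.

The operator $\Theta_{z_0}^S$ satisfies (iii) by tensorization. By Lemma~\ref{lem:slice}, it remains to show that $\|w/\rho\|_S\lesssim\|v\|_{H^1(S)}$. Outside the cube $[0,a]^m$ we have $\rho\ge a$. On the cube,
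\[
w=\rho\,Q_1\cdots Q_mv+\sum_{j=1}^m(I-Q_j)Q_{j+1}\cdots Q_mv .
\]
The $j$th term of the sum is bounded in $H^1([0,a]^m)$ and vanishes for $x_j=0$. Since $x_j\le\rho$, Hardy's inequality in $x_j$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:patch}
Every $v\in V_{hp}$ can be written as $v=v_0+\sum_zv_z$, with $v_0\in V_0$, $v_z\in W_z$ and
\[
\dg{v_0}^2+\sum_z\dg{v_z}^2\lesssim\dg{v}^2 .
\]
\end{theorem}
\begin{proof}
Take $v_0$ from Lemma~\ref{lem:coarse} and put $v_z|_K:=\Theta_z^K((v-v_0)|_K)$. By Lemma~\ref{lem:pu}(i) the $v_z$ lie in $V_{hp}$ and sum to $v-v_0$. By (ii), $v_z|_K$ is divisible by $\lambda_z$, and $[v_z]=\Theta_z^F[v]$ on every face $F$. Hence (iii) gives
\[
\|\nabla v_z\|_K\lesssim\|\nabla(v-v_0)\|_K+h_K^{-1}\|v-v_0\|_K,\qquad\|[v_z]\|_F\lesssim\|[v]\|_F .
\]
Each element and each face contributes to at most $d+1$ of the $v_z$.
\end{proof}

In particular, the two-level additive Schwarz method with exact solves on the vertex patches is uniform for arbitrary degrees and penalties.

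\subsection{Technical results}\label{sec:tech}
Fix $f\in\Delta$, write $b=b_f$, and let $h_f$ be the largest diameter in $\TT_f$. In this subsection and the next we scale the patch so that $h_f=1$. Then \eqref{penalty} gives $\sigma_F\gtrsim p_F^2$ on $\FF_f$. For $v\in U_f$ set
\[
\cE_f(v):=\sum_{K\in\TT_f}\big(\|b\nabla v\|_K^2+\|bv\|_K^2\big)+\sum_{F\in\FF_f}\sigma_F\|b[v]\|_F^2 .
\]

\begin{lemma}\label{lem:weight}
For all $v\in U_f$ it holds that $\dg{bv}^2\approx\cE_f(v)$.
\end{lemma}
\begin{proof}
The jump terms coincide, since $b$ is continuous and vanishes on the faces outside $\FF_f$. On an element $K$,
\[
\nabla(bv)=b\nabla v+\sum_{z\in f}(bv/\lambda_z)\nabla\lambda_z .
\]
Hardy's inequality along lines parallel to an edge at $z$ gives $\|bv\|_K\le\|bv/\lambda_z\|_K\lesssim\|\nabla(bv)\|_K$, which proves one direction. For the other, note that the field $\lambda_z^{-1}b^2v^2(x-z)$ has zero flux through $\partial K$. Integrating its divergence yields
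\[
\|bv/\lambda_z\|_K^2=\int_K\frac{bv}{\lambda_z}\;b\,\big((d+2|f|-1)v+2(x-z)\cdot\nabla v\big).
\]
Therefore $\|bv/\lambda_z\|_K\lesssim\|bv\|_K+\|b\nabla v\|_K$.
\end{proof}

\paragraph{The conforming part.}
If $f\subset\partial\Omega$, let $U_f^C:=\{0\}$. Otherwise let $U_f^C\subset U_f$ consist of the polynomials $q(\lambda_f)$ of degree at most
\[
n_f:=\min_{K\in\TT_f}p_K-|f| .
\]
Then $bU_f^C\subset H_0^1(\Omega)$. The variable $\lambda_f$ ranges over a reference simplex $\Sigma_f$. If $f$ is an element, $\Sigma_f$ has dimension $d$, we give it the weight $b^2$, and $U_f^C=U_f$. If $\dim f<d$, then $\Sigma_f$ has dimension $|f|$ and barycentric coordinates $(\lambda_f,\rho)$, and we give it the weight $b^2\rho^{d-|f|}$. In both cases, by \eqref{coords} and with the norms of Section~\ref{sec:jacobi},
\begin{equation}\label{ridge}
\cE_f(q)\approx\|q\|_1^2\qquad\forall q\in U_f^C\cong\PP_{n_f}(\Sigma_f).
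\end{equation}

\paragraph{The boundary part.}
Let $\dim f<d$. On each $K\in\TT_f$ we use the coordinates \eqref{coords}, with $g$ the subsimplex of $K$ opposite to $f$. We expand $v\in U_f$ as in \eqref{modes}, with $Y_\nu$ orthonormal for the weight $b^2|_f$, and write $\phi_{\nu,K}$ for the factor $\phi_\nu$ on $K$. Since $b(x)=(1-\rho)^{|f|}b(y)$, the functions $bv^\nu$ are orthogonal in $y$ for each fixed $\rho$ and $\eta$. The operators $\partial_\rho$ and $\nabla_g$, and the jumps, preserve this orthogonality. The mode $\nu$ can be nonzero only on the elements of
\[
\TT_{f,\nu}:=\{K\in\TT_f:p_K\ge|f|+|\nu|\},\qquad\text{and we set}\qquad
\eps_\nu:=\max_{K\in\TT_{f,\nu}}p_K^{-2}.
\]
Define a quadratic form on $U_f$ by
\begin{align*}
\cD_f(v):={}&\sum_\nu\sum_{K\in\TT_f}\Big(\|b\sqrt{1-\rho}\,\partial_\rho v^\nu\|_K^2+\|b\nabla_gv^\nu\|_K^2+\Big\|\frac{bv^\nu}{\rho+\eps_\nu}\Big\|_K^2\Big)\\
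&+\sum_{F\in\FF_f}\sigma_F\|b[v]\|_F^2 .
\end{align*}
It contains no derivatives parallel to $f$ and does not couple different modes.

Let $U_f^0$ be the set of $v\in U_f$ such that $v|_K$ vanishes on $f$ for every $K\in\TT_f$; equivalently, all $\phi_{\nu,K}(0)$ vanish. Let $U_f^B$ be the $\cD_f$-orthogonal complement of $U_f^0$. It has the basis $\{e_{\nu,K}:K\in\TT_{f,\nu}\}$, where $e_{\nu,K}$ minimizes $\cD_f$ among the functions that consist of the mode $\nu$ alone and satisfy $\phi_{\nu,K'}(0)=\delta_{KK'}$. In this basis $\cD_f$ is block diagonal, with blocks of size at most $\#\TT_f$. The blocks and the factors $\phi$ of the basis functions depend on $\nu$ only through $|\nu|$.

The missing derivatives are recovered by smoothing. On each element let
\begin{equation}\label{defM}
Z_z:=\rho\,(\eta-z)\cdot\nabla\quad(z\in f),\qquad M_f:=\prod_{z\in f}(d+1)(d+1+Z_z)^{-1},
\end{equation}
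with the factors taken in the order of the vertices. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:M}
The operator $M_f$ maps $U_f$ into itself, and $v-M_fv\in U_f^0$. For all $v\in U_f$, $K\in\TT_f$ and $\eps>0$,
\[
\cE_f(M_fv)\lesssim\cD_f(v),\qquad
\Big\|\frac{bM_fv}{\rho+\eps}\Big\|_K\lesssim\Big\|\frac{bv}{\rho+\eps}\Big\|_K .
\]
\end{lemma}

\subsection{Stability of the local splitting}
\begin{theorem}\label{thm:step}
Let $\dim f<d$ and $v\in U_f$. There are $q\in U_f^C$, $e\in U_f^B$ and $u_{f'}\in W_{f'}$, where $f'$ runs over the subsimplices with $f'\supset f$ and $|f'|=|f|+1$, such that
\[
bv=bq+bM_fe+\sum_{f'}u_{f'},\qquad
\cE_f(q)+\cD_f(e)+\sum_{f'}\dg{u_{f'}}^2\lesssim\cE_f(v).
\]
\end{theorem}
\begin{proof}
\emph{Step 1: the conforming part.} If $f\subset\partial\Omega$, let $q=0$ and $w=v$, and disregard all statements about $K_0$ below. Otherwise let $K_0\in\TT_f$ have the least degree, let $q$ be the mean of $v|_{K_0}$ with respect to $\eta$, and let $w:=v-q$. Averaging sends $\lambda_f^\beta\lambda_g^\delta$ to a multiple of $\lambda_f^\beta\rho^{|\delta|}$, so $q\in U_f^C$. It commutes with $\partial_\rho$ and $\nabla_f$, so $\cE_f(q)\lesssim\cE_f(v)$. Together with Poincar\'e's inequality on $g$, this gives
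\begin{equation}\label{owner}
\cE_f(w)+\|bw/\rho\|_{K_0}^2\lesssim\cE_f(v).
\end{equation}

\emph{Step 2: $\cD_f(w)\lesssim\cE_f(v)$.} By orthogonality of the modes, only the terms containing $\eps_\nu$ need an estimate.

Suppose first that $|g|\ge2$, and let $F\in\FF_f$ be shared by $K$ and $K'$. Let $u\in U_f$ and $\eps\ge0$. For fixed $\rho$ and $y$, apply Friedrichs' inequality in $\eta$ on $K$ and the trace inequality in $\eta$ on $K'$. Integrating with \eqref{coords}, and noting that the measure on $F$ has one power of $\rho$ less, we find
\begin{equation}\label{transfer}
\Big\|\frac{bu}{\rho+\eps}\Big\|_K\lesssim\Big\|\frac{bu}{\rho+\eps}\Big\|_{K'}
+\|b\nabla_gu\|_K+\|b\nabla_gu\|_{K'}+\Big\|\frac{b\sqrt\rho\,[u]}{\rho+\eps}\Big\|_F .
\end{equation}
For a boundary face the same holds without the terms on $K'$.

Take $u=w^\nu$, $\eps=\eps_\nu$ and $K\in\TT_{f,\nu}$. Follow a chain from $K$ to $K_0$ or to a boundary face. Stop earlier if an element outside $\TT_{f,\nu}$ is reached, because $w^\nu$ vanishes there. Every face crossed belongs to an element of $\TT_{f,\nu}$, so on it
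\[
\frac{\rho}{(\rho+\eps_\nu)^2}\le\frac1{\eps_\nu}\le p_F^2\lesssim\sigma_F .
\]
Repeated use of \eqref{transfer} gives
\[
\Big\|\frac{bw^\nu}{\rho+\eps_\nu}\Big\|_K^2\lesssim\|bw^\nu/\rho\|_{K_0}^2
+\sum_{K'\in\TT_f}\|b\nabla_gw^\nu\|_{K'}^2+\sum_{F\in\FF_f}\sigma_F\|b[w^\nu]\|_F^2 .
\]
We sum over $\nu$ by orthogonality and use \eqref{owner}.

Suppose now that $|g|=1$, so that $f=F$ is a face. Then $w=0$ on $K_0$, and the trace of $w$ from the remaining element $K$ is $\pm[w]$. The weight $b^2(1-\rho)^{|f|-1}$ decreases in $\rho$. An integration by parts in $\rho$ therefore gives
\begin{equation}\label{hardy1}
\Big\|\frac{bu}{\rho+\eps}\Big\|_K^2\lesssim\|b\,\partial_\rho u\|_K^2+\eps^{-1}\|b\,u|_K\|_F^2\qquad(u\in U_f,\ \eps>0).
\end{equation}
We apply this to $w^\nu$, use $\eps_\nu^{-1}\le p_F^2\lesssim\sigma_F$, and sum as before.

\emph{Step 3: the boundary part.} Let $e$ be the $\cD_f$-orthogonal projection of $w$ onto $U_f^B$, and let $r:=w-M_fe$. By Step~2 and Lemma~\ref{lem:M},
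\begin{equation}\label{rem}
r\in U_f^0,\qquad\cD_f(e)+\cE_f(r)\lesssim\cE_f(v).
\end{equation}

\emph{Step 4: a Hardy inequality for the remainder.} We claim that
\begin{equation}\label{hardy}
\sum_{K\in\TT_f}\|br/\rho\|_K^2\lesssim\cE_f(v).
\end{equation}
For $|g|=1$, let $\eps\to0$ in \eqref{hardy1}. For $|g|\ge2$, observe that $r/\rho$ is a polynomial in $\rho$ for fixed $y$ and $\eta$. All the modes present on $K_0$ have $\eps_\nu=\eps:=p_{K_0}^{-2}$. Hence \eqref{remez} and Lemma~\ref{lem:M} give
\[
\|br/\rho\|_{K_0}^2\lesssim\Big\|\frac{br}{\rho+\eps}\Big\|_{K_0}^2\lesssim\cD_f(w)+\cD_f(e)\lesssim\cE_f(v).
\]
On a face $F\in\FF_f$, inequality \eqref{remez} applied to $[r]/\rho$ gives
\[
\|b\rho^{-1/2}[r]\|_F^2\lesssim p_F^2\|b[r]\|_F^2\lesssim\sigma_F\|b[r]\|_F^2 .
\]
Now \eqref{hardy} follows from \eqref{rem} and from \eqref{transfer} with $\eps=0$, applied along chains.

\emph{Step 5: splitting the remainder.} For $f'=f\cup\{z\}$, define $r_z:=\widetilde\Theta_z^{\,g}r$ on each element of $\TT_f$. By Lemmas~\ref{lem:slice} and~\ref{lem:pu}, we have $r_z\in U_f^0$ and $\sum_zr_z=r$, and $r_z$ vanishes wherever $\lambda_z=0$. Thus $u_{f'}:=br_z\in W_{f'}$. On a face $F\in\FF_f$ with $F\ne f$ we have $[r_z]=\widetilde\Theta_z^{\,g\cap F}[r]$, and $[r_z]=0$ if $F=f$. Lemmas~\ref{lem:weight} and~\ref{lem:slice} yield
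\[
\dg{u_{f'}}^2\approx\cE_f(r_z)\lesssim\cE_f(r)+\sum_{K\in\TT_f}\|br/\rho\|_K^2\lesssim\cE_f(v).\qedhere
\]
\end{proof}

\section{Construction and analysis of the preconditioner}\label{sec:prec}
\subsection{Additive preconditioners}
We use the following standard identity, cf.\ \cite[Lemma~2.4]{XZ}. Let $A$ be the matrix of $\cA$.

\begin{lemma}\label{lem:asm}
Let $X_i$ be finite dimensional spaces with inner products given by matrices $D_i$, and let $E_i:X_i\to V_{hp}$ be linear maps whose ranges span $V_{hp}$. Put $B:=\sum_iE_iD_i^{-1}E_i^T$ and $T:=BA$. Then
\[
\cA(T^{-1}v,v)=\min\Big\{\sum_ix_i^TD_ix_i:\ \sum_iE_ix_i=v\Big\}.
\]
\end{lemma}
Indeed, the minimum is attained at $x_i=D_i^{-1}E_i^TB^{-1}v$ and equals $v^TB^{-1}v$.

\subsection{Subspace solvers and the global preconditioner}
For $f\not\subset\partial\Omega$ with $n_f\ge0$, let $L_f$ be the least integer with $2^{L_f}\ge(n_f+1)^2$. For $0\le k<L_f$, let $G_{f,k}$ be the smoother \eqref{defG} on $\Sigma_f$, and let $G_{f,L_f}:=I$. We apply Lemma~\ref{lem:asm} with the following three families.
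\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
index & space $X_i$ & map $E_i$ & quadratic form $D_i$\\
\hline
coarse & $V_0$ & inclusion & $\|\nabla v_0\|_\Omega^2$\\
$f\not\subset\partial\Omega$, $0\le k\le L_f$ & $\PP_{n_f}(\Sigma_f)$ & $q\mapsto b_f\,(G_{f,k}q)(\lambda_f)$ & $h_f^{d-2}\,4^k\|q\|_0^2$\\
$\dim f<d$ & $U_f^B$ & $e\mapsto b_fM_fe$ & $h_f^{d-2}\,\cD_f(e)$\\
\hline
\end{tabular}
\end{center}
The factor $h_f^{d-2}$ undoes the scaling of Section~\ref{sec:tech}. The coarse form may be replaced by any uniformly equivalent one. The first two families define an operator $T_C$ with range in the conforming subspace, and the third defines a block Jacobi operator $T_B$. The preconditioned operator is
\begin{equation}\label{TDG}
T_{DG}:=T_B+T_C=B_{DG}A .
\end{equation}
Apart from the coarse matrix, the matrices to be inverted are multiples of the identity in the Jacobi bases, and blocks of bounded size.

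\subsection{Condition number estimates: subspace solvers}
The bound needed for $T_B$ is Lemma~\ref{lem:M}. The next lemma treats the conforming solvers. We drop the index $f$.

\begin{lemma}\label{lem:multilevel}
For all $q\in\PP_n(\Sigma)$,
\[
\|q\|_1^2\approx\min\Big\{\sum_{k=0}^L4^k\|q_k\|_0^2:\ q_k\in\PP_n(\Sigma),\ \sum_{k=0}^LG_kq_k=q\Big\}.
\]
\end{lemma}
\begin{proof}
Let $\Psi_{j,k}$ be the operators of Lemma~\ref{lem:square} for $N=N_j$, and let $q=\sum_kG_kq_k$. For $k<L$,
\[
N_jG_kq_k=\Psi_{j,k}w_k,\qquad w_k:=2^{-k}(2^k+N_j)^2G_kq_k,
\]
and $\|w_k\|_0\lesssim2^k\|q_k\|_0$ by Lemma~\ref{lem:JB}. Lemma~\ref{lem:square} gives
\[
\Big\|N_j\sum_{k<L}G_kq_k\Big\|_0^2\lesssim\sum_{k<L}4^k\|q_k\|_0^2 .
\]
The term $k=L$ is controlled by \eqref{markov}, and $\|q\|_0\lesssim\sum_k\|q_k\|_0$. Hence $\|q\|_1^2\lesssim\sum_k4^k\|q_k\|_0^2$.

Conversely, given $q$, put $\xi_k:=2^k\|q-G_kq\|_0$ for $k<L$. At level $k$ we have $(I-R_j)^3=2^{-k}(I-R_j)\Psi_{j,k}N_j$, so Lemmas~\ref{lem:JB} and~\ref{lem:square} give
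\[
\sum_{k<L}\xi_k^2\lesssim\sum_j\sum_k\|\Psi_{j,k}N_jq\|_0^2\lesssim\|q\|_1^2 .
\]
We build a decomposition from every $s$th level, with $s\ge1$ to be chosen. Let $\tau:=2^s$, let $J$ be the least integer with $Js\ge L$, and define recursively
\[
u_i:=q-\sum_{l<i}G_{ls}u_l,\qquad t_i:=\tau^i\|u_i\|_0,\qquad0\le i\le J .
\]
For $i<J$ we have $u_{i+1}=(I-G_{is})q-\sum_{l<i}(I-G_{is})G_{ls}u_l$. By Lemma~\ref{lem:JB}, the operator $(I-G_{is})G_{ls}$ has norm at most $C\tau^{3(l-i)}$, with $C$ independent of $s$. Therefore
\[
t_{i+1}\le\tau\xi_{is}+C\tau\sum_{l<i}\tau^{-2(i-l)}t_l .
\]
Fix $s$ so that $C\tau/(\tau^2-1)\le1/2$. Young's inequality for convolutions then gives
\[
\sum_{i\le J}t_i^2\lesssim\|q\|_0^2+\sum_{k<L}\xi_k^2\lesssim\|q\|_1^2 .
\]
Since $q=\sum_{l<J}G_{ls}u_l+G_Lu_J$ and $2^L\le\tau^J$, this is the required decomposition.
\end{proof}

\subsection{Condition number estimates: global preconditioner}
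\begin{theorem}\label{thm:main}
Let $\TT$ be a conforming shape-regular simplicial mesh in dimension $d\ge2$. Let the degrees $p_K\ge1$ and the penalization coefficients $\alpha_F\ge\alpha_0$ be arbitrary. Then the operator \eqref{TDG} satisfies
\[
\cA(v,v)\lesssim\cA(T_{DG}^{-1}v,v)\lesssim\cA(v,v)\qquad\forall v\in V_{hp},
\]
with constants depending only on $d$ and the shape regularity.
\end{theorem}
\begin{proof}
Consider a representation
\begin{equation}\label{rep}
v=v_0+\sum_{f\in\Delta}b_f\,(q_f+M_fe_f),\qquad q_f=\sum_kG_{f,k}q_{f,k},
\end{equation}
where undefined terms are zero. Each element and each face contributes to a bounded number of terms. By Lemma~\ref{lem:weight}, \eqref{ridge}, and Lemmas~\ref{lem:multilevel} and~\ref{lem:M},
\[
\dg{v}^2\lesssim\|\nabla v_0\|_\Omega^2+\sum_fh_f^{d-2}\Big(\sum_k4^k\|q_{f,k}\|_0^2+\cD_f(e_f)\Big).
\]

It remains to find a representation for which the reverse inequality holds. Start from the decomposition of Theorem~\ref{thm:patch}. For $m=0,\dots,d-1$ in turn, apply Theorem~\ref{thm:step} to the component in $W_f$ for each $f$ of dimension $m$. Add up the resulting contributions to each $W_{f'}$ with $\dim f'=m+1$; there are at most $m+2$ of them. Each of these $d$ stages increases the sum of the squared norms by a bounded factor. The components left at the end lie in the spaces $W_K=b_KU_K^C$, $K\in\TT$. We thus obtain $q_f\in U_f^C$ and $e_f\in U_f^B$ satisfying the first identity in \eqref{rep} and
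\[
\|\nabla v_0\|_\Omega^2+\sum_fh_f^{d-2}\big(\cE_f(q_f)+\cD_f(e_f)\big)\lesssim\dg{v}^2 .
\]
Finally, decompose each $q_f$ by \eqref{ridge} and Lemma~\ref{lem:multilevel}. Lemmas~\ref{lem:asm} and~\ref{lem:coerc} conclude the proof.
\end{proof}

\section{Computational cost}\label{sec:cost}
The \emph{Bernstein basis} of $\PP_n$ on a simplex consists, up to scaling, of the monomials $\lambda^\beta$ of degree $n$ in the barycentric coordinates. We represent $V_{hp}$ in the Bernstein basis or in the $L^2$-orthonormal Jacobi basis of each element. Note that $\dim V_{hp}\approx\sum_Kp_K^d$.

We use the following result of Bostan, Salvy and Schost \cite{BSS}: a univariate polynomial of degree $n$ can be converted between a Jacobi basis and the monomial basis, in either direction, at the cost of a bounded number of polynomial multiplications of degree $O(n)$. With the fast Fourier transform this takes $O(n\log n)$ operations.

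\begin{theorem}\label{thm:cost}
Once $O(\dim V_{hp})$ numbers have been precomputed, $B_{DG}$ can be applied with one solve in $V_0$ and $O\big(\sum_Kp_K^d\log(1+p_K)\big)$ arithmetic operations.
\end{theorem}
\begin{proof}
All the algorithms below are linear, so their transposes have the same order of cost. Fix $f$ and let $p:=1+\max_{K\in\TT_f}p_K$. It suffices to apply the maps $E_i$ belonging to $f$ in $O(p^d\log p)$ operations, with $O(p^d)$ stored numbers.

\emph{Resolvents.} We show that $R_j$ costs $O(p^m)$ in the Jacobi basis of $\PP_n(\Sigma)$, where $m=\dim\Sigma\le d$ and $n\le p$. Use the coordinates $x_i=\lambda_i$, $1\le i\le m$. By its recursive construction, the Jacobi basis is indexed by integers $0\le l_1\le\dots\le l_m$, in such a way that the functions with $l_i\le l$ span the polynomials of degree at most $l$ in $(x_1,\dots,x_i)$.

The operator $N_j$ raises none of these partial degrees. Hence $\lambda_j$ and $\lambda_jN_j$ raise each of them by at most one, and so do their adjoints. Indeed, multiplication by $\lambda_j$ is symmetric, and integration by parts shows that $\lambda_jN_j+(\lambda_jN_j)^*$ is multiplication by an affine function. The matrices of $\lambda_j$ and $\lambda_jN_j$ therefore couple only indices with $|l_i-l_i'|\le1$ for all $i$. They have at most $3^m$ entries in each column.

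To compute $u=R_jq$, we solve the sparse system
\[
\lambda_j(\mu+N_j)u=\mu\lambda_jq\qquad\text{in }\PP_{n+1}.
\]
Order the basis lexicographically by $(l_m,\dots,l_1)$, and order the monomials $x^\beta$ in the same way, with $l_i=\beta_1+\dots+\beta_i$. The change of basis between the two is triangular, and the order of the monomials is compatible with multiplication. The operator $\mu+N_j$ multiplies the leading term of a polynomial by a positive number, and $\lambda_j$ multiplies it by a fixed term. Thus different columns of the system have their leading entries in different rows. These rows form a nonsingular sparse triangular system, which is solved in $O(p^m)$ operations.

Each $G_{f,k}$ involves a bounded number of resolvents, and there are $O(\log p)$ levels. So $\sum_kG_{f,k}q_{f,k}$ is computed in $O(p^d\log p)$ operations.

\emph{Changes of basis.} Suppose that the factors in \eqref{modes} are given in the form
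\begin{equation}\label{homog}
\phi_\nu=\sum_{|\delta|\le n-|\nu|}c_{\nu\delta}\,\lambda_g^\delta(1-\rho)^{n-|\nu|-|\delta|}.
\end{equation}
Then
\begin{equation}\label{sweep}
v=\sum_\delta\lambda_g^\delta\,(1-\rho)^{n-|\delta|}\sum_{|\nu|\le n-|\delta|}c_{\nu\delta}Y_\nu(y).
\end{equation}
Since $(1-\rho)^{|\beta|}\lambda_f(y)^\beta=\lambda_f(x)^\beta$, converting each inner sum to the Bernstein basis of degree $n-|\delta|$ on $f$ gives the Bernstein form of $v$.

If $g$ is a single vertex, \eqref{homog} is obtained from a Jacobi expansion by the result of \cite{BSS} and one convolution. All these steps are reversible. By induction on $m$, conversion between the Jacobi and Bernstein bases of an $m$-simplex costs $O(p^m\log p)$.

For $K\in\TT_f$, we write $q\in\PP_{n_f}(\Sigma_f)$ in the Bernstein basis of degree $p_K-|f|$. If $\dim f<d$, expanding the powers of $\rho=\sum_{z\in g}\lambda_z$ then gives the Bernstein form of $q(\lambda_f)$ on $K$ in $O(p^d)$ operations. Multiplication by $b_f$ is a shift of indices.

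\emph{The boundary part.} We store the inverse blocks of $\cD_f$ and the factors $\phi$ of the $e_{\nu,K}$ in the form \eqref{homog}. This takes $O(p^{|g|})$ numbers for each value of $|\nu|$. There is one such value if $f$ is a vertex, and otherwise $|g|\le d-1$. So the storage is $O(p^d)$.

There are $O(p^{\dim f})$ modes, and $\dim f+|g|=d$. The coefficients $c_{\nu\delta}$ of $e\in U_f^B$ are thus computed in $O(p^d)$ operations, and \eqref{sweep} gives its Bernstein form in $O(p^d\log p)$ operations. Finally, $Z_z$ maps $\lambda^\beta$ to $\sum_{z'\in g}\beta_{z'}$ times itself, plus at most $d$ monomials of higher degree in $\lambda_g$. Hence $M_f$ requires $|f|$ sparse triangular solves.
\end{proof}

The interior penalty matrix $A$ can be applied at the same cost, because derivatives and traces are sparse in the Bernstein bases and mass matrices are diagonal in the Jacobi bases. By Theorem~\ref{thm:main}, the preconditioned conjugate gradient method reduces the energy error by a fixed factor in a bounded number of such steps.

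The set-up is not included in Theorem~\ref{thm:cost}. Finding the $e_{\nu,K}$ requires solving, for each $f$ and each value of $|\nu|$, positive definite systems of size $O(p^{d-\dim f})$. These systems can be avoided wherever the degree and the penalty are locally constant, and $T_B$ then becomes a pointwise Jacobi method.

Suppose that $p_K=p$ on $\TT_f$ and that the scaled penalties satisfy $\sigma_F\approx\sigma$ on $\FF_f$. If $|g|=1$, put $\varphi_l:=1$ and $m_l:=1$. If $|g|\ge2$, let $\varphi_l$ attain
\[
m_l:=\min\Big\{\int_0^1\varphi^2\rho^{|g|-2}(1-\rho)^{2l+3|f|-1}d\rho:\ \varphi\in\PP_{p-|f|-l},\ \varphi(0)=1\Big\}.
\]
It is a multiple of the Jacobi polynomial of degree $p-|f|-l$ for the weight $\rho^{|g|-1}(1-\rho)^{2l+3|f|-1}$. Let $\hat e_{\nu,K}$ equal $Y_\nu(y)(1-\rho)^{|\nu|}\varphi_{|\nu|}(\rho)$ on $K$ and zero elsewhere.

\begin{proposition}\label{prop:explicit}
Theorems~\ref{thm:main} and~\ref{thm:cost} remain true if, for any such $f$, the space $U_f^B$ is replaced by the span of the $\hat e_{\nu,K}$, with the diagonal form
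\[
\widehat\cD_f\Big(\sum c_{\nu,K}\hat e_{\nu,K}\Big):=\sigma\sum m_{|\nu|}c_{\nu,K}^2 .
\]
\end{proposition}
\begin{proof}
The cost is estimated as before. For the condition number, two properties suffice. The first is that $\cD_f\lesssim\widehat\cD_f$ on the new space. The second is that, for the function $w$ in the proof of Theorem~\ref{thm:step}, the new space contains an $e$ with $w-e\in U_f^0$ and $\widehat\cD_f(e)\lesssim\cE_f(v)$.

Here $\eps_\nu=p^{-2}$, and $\|b\hat e_{\nu,K}\|_F^2\approx m_{|\nu|}$ on the faces $F\in\FF_f$ of $K$. If $|g|\ge2$, the volume terms in $\cD_f(\hat e_{\nu,K})$ are $\lesssim p^2m_{|\nu|}$. This follows from $\rho/(\rho+\eps_\nu)^2\le p^2$ and from the second inequality in \eqref{MB}, applied to $(1-\rho)^{|\nu|}\varphi_{|\nu|}$. If $|g|=1$, the same bound follows by direct integration. Since $p^2\lesssim\sigma$, the first property holds.

For the second, take $c_{\nu,K}$ to be the values $\phi_{\nu,K}(0)$ of $w$. They vanish on $K_0$. If $K$ and $K'$ share $F\in\FF_f$, the minimality of $m_{|\nu|}$, used for each fixed $\eta$, gives
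\[
m_{|\nu|}(c_{\nu,K}-c_{\nu,K'})^2\lesssim\|b[w^\nu]\|_F^2 .
\]
This is immediate for $|g|=1$, and on a boundary face it holds with $c_{\nu,K'}=0$. Summing along chains and over $\nu$ gives $\widehat\cD_f(e)\lesssim\cE_f(v)$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:M}}
For $z\in f$ and $0<t\le1$, let $\psi_{z,t}(x):=x-(1-t)\rho(\eta-z)$. This affine map multiplies $\lambda_g$ by $t$, increases $\lambda_z$, and leaves the other barycentric coordinates unchanged. It fixes $f$ pointwise. It maps each element of $\TT_f$ and each face of $\FF_f$ into itself, with Jacobian at least $t^d$. For $c>0$,
\[
(c+Z_z)^{-1}v=\int_0^1t^{c-1}\,v\circ\psi_{z,t}\,dt .
\]
It follows that $M_f$ preserves $U_f$ and the traces on $f$, and that it commutes with the jumps.

Let $W$ be one of the weights $b$, $b/(\rho+\eps)$ and $b\,\mathbf 1_{\{\rho<\eps/2\}}$. Then $W\le W\circ\psi_{z,t}$, and so
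\begin{equation}\label{comp}
\|W\,(v\circ\psi_{z,t})\|\le t^{-d/2}\|Wv\|
\end{equation}
on each element of $\TT_f$ and each face of $\FF_f$. Hence $(c+Z_z)^{-1}$ and $Z_z(c+Z_z)^{-1}$ are bounded in these norms for $c\in\{d,d+1\}$. This proves the last estimate of the lemma. It also bounds the jump terms and the $L^2$ terms of $\cE_f(M_fv)$ by $\cD_f(v)$.

It remains to estimate $\|b\nabla M_fv\|_K$. The numbers $\eps_\nu$ take at most $\#\TT_f$ distinct values. By the triangle inequality we may therefore assume that all the modes of $v$ have the same $\eps_\nu=\eps$. Then $(|\nu|+1)^2\le\eps^{-1}$ for all of them. We consider two regions.

\emph{The region $K_\eps:=K\cap\{\rho<\eps/2\}$.} Since $|\nabla(v\circ\psi_{z,t})|\lesssim|\nabla v|\circ\psi_{z,t}$, estimate \eqref{comp} gives $\|b\nabla M_fv\|_{K_\eps}\lesssim\|b\nabla v\|_{K_\eps}$. Here $1-\rho\ge1/2$, so the derivatives $\partial_\rho v$ and $\nabla_gv$ are controlled by $\cD_f(v)$. The Markov inequality \eqref{markov} in the variable $y$ gives
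\[
\|b\nabla_fv\|_{K_\eps}\lesssim\eps^{-1}\|bv\|_{K_\eps}\lesssim\Big\|\frac{bv}{\rho+\eps}\Big\|_K .
\]

\emph{The region $K\setminus K_\eps$.} Let $z_0,\dots,z_m$ be the vertices of $f$ in order, and write $Z_i=Z_{z_i}$. We have $Z_i-Z_{i+1}=\rho\,(z_{i+1}-z_i)\cdot\nabla$, and $\rho\approx\rho+\eps$ in this region. Hence, pointwise,
\[
|\nabla u|\lesssim|\nabla_gu|+\frac1{\rho+\eps}\Big(|Z_0u|+\sum_{i<m}|(Z_i-Z_{i+1})u|\Big).
\]
We apply this to $u=M_fv$. From $\nabla_g(v\circ\psi_{z,t})=t\,(\nabla_gv)\circ\psi_{z,t}$ we get $\|b\nabla_gM_fv\|_K\lesssim\|b\nabla_gv\|_K$. The operator $Z_0M_f$ is bounded for the weight $b/(\rho+\eps)$, because the leftmost factor of $M_f$ is a resolvent of $Z_0$.

Finally, derivatives parallel to $f$ commute with the resolvents, and $\rho\,(c+Z_z)^{-1}=(c-1+Z_z)^{-1}\rho$. Thus $(Z_i-Z_{i+1})M_f$ is a constant multiple of
\[
(d+Z_0)^{-1}\cdots(d+Z_i)^{-1}\,(Z_i-Z_{i+1})\,(d+1+Z_{i+1})^{-1}\cdots(d+1+Z_m)^{-1}.
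\]
Both $Z_i$ and $Z_{i+1}$ stand next to one of their own resolvents, so this operator is also bounded for the weight $b/(\rho+\eps)$. We conclude that
\[
\|b\nabla M_fv\|_{K\setminus K_\eps}^2\lesssim\|b\nabla_gv\|_K^2+\Big\|\frac{bv}{\rho+\eps}\Big\|_K^2\le\cD_f(v).\qquad\Box
\]

\end{document}
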